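# A short proof of Solomon's eigenvalue criterion for bounded displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon showed that, outside a critical case, the substitution matrix decides whether a primitive substitution tiling of $\mathbb R^d$ gives a bounded displacement of a lattice. His proof combines Laczkovich's discrepancy criterion, a relative isoperimetric inequality and an inductive packing of patches by supertiles. We replace all three by one averaging estimate, which gives Hall's marriage condition directly. The existence half of the theorem then holds for tiles with fractal boundary as well.

## 1. The theorem

We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R^d$. A set $Y\subset\mathbb R^d$ is *uniformly spread* if, for some $\beta>0$, there is a bijection $Y\to\beta^{-1/d}\mathbb Z^d$ that moves points a bounded distance. In [S14] such a set is called a bounded displacement of $\mathbb Z^d$.

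A *tile* is a subset of $\mathbb R^d$ that is biLipschitz homeomorphic to the closed $d$-dimensional ball. A *substitution* with inflation $\xi>1$ consists of tiles $T_1,\dots,T_n$ and, for each $j$, a tiling of $\xi T_j$ by specified isometric copies of the $T_i$. Iterating it gives a tiling of $\xi^mT_j$. An isometric copy of this patch is an *$m$-supertile of type $j$*. A *substitution tiling* is a tiling $\tau$ of $\mathbb R^d$ in which every finite patch is a subpatch of a supertile.

The *substitution matrix* $A$ has as its $(i,j)$ entry the number of tiles of type $i$ in $\xi T_j$. We assume that it is *primitive*: $A^p>0$ for some $p$. List its eigenvalues as $\lambda_1>|\lambda_2|\ge\dots\ge|\lambda_n|$, and let
$$W_\lambda=\ker(A-\lambda I)^n\subset\mathbb C^n$$
be the generalized eigenspaces. (Ordinary eigenspaces would not do; see the final remark.) Let $\mathbf 1$ be the row vector $(1,\dots,1)$, and put $\mathbf 1^\perp=\{w:\mathbf 1w=0\}$.

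**Theorem A** (Solomon [S14, Theorem 1.2]). *Let $Y$ be a separated net obtained by choosing one point in each tile of a primitive substitution tiling $\tau$. Let $t\ge2$ be the least index with $W_{\lambda_t}\not\subset\mathbf 1^\perp$, and put $\theta=\lambda_1^{(d-1)/d}$.*

**(I)** *If $|\lambda_t|>\theta$, then $Y$ is not uniformly spread.*

**(II)** *If $|\lambda_t|<\theta$, or if there is no such index $t$, then $Y$ is uniformly spread.*

**(III)** *If $|\lambda_t|=\theta$ and some Jordan chain for $\lambda_t$ has at least two vectors outside $\mathbf 1^\perp$, then $Y$ is not uniformly spread. There are also examples in which $|\lambda_t|=\theta$, all Jordan blocks are trivial, and $Y$ is not uniformly spread.*

## 2. Previous work and what is new

Solomon [S11] first proved that $Y$ is uniformly spread for matrices of Pisot type. Aliste-Prieto, Coronel and Gambaudo [ACG] extended this to $|\lambda_2|<\lambda_1^{1/d}$. Theorem A gives the sharp threshold. Frettlöh, Smilansky and Solomon [FSS] showed that at the threshold the matrix alone does not always decide the question.

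The hard part of Theorem A is (II). Its proof in [S14] uses:

1. Laczkovich's criterion [L], which reduces the problem to bounding the discrepancy of every finite union of unit cubes by its surface area;
2. the relative isoperimetric inequality for sets of finite perimeter, transferred to supertiles by biLipschitz maps;
3. an induction that builds any patch from few supertiles of each level, using disjoint unions and proper differences [S14, Proposition 3.5];
4. estimates comparing the boundaries of unions of cubes and unions of tiles.

I know of no essentially different proof of (II). The subject is treated again in the 2026 survey [SS, §5]. I have seen only part of that section, so my comparison is with [S14].

**The new contribution** is a proof that uses none of these four ingredients. We deduce (II) from the following statement, which we prove directly from Hall's theorem.

**Theorem B.** *Let $\mathcal P_0,\mathcal P_1,\dots$ be partitions of $\mathbb R^d$ into measurable cells, each refining the next, and let $Y\subset\mathbb R^d$. Suppose there are $\alpha,c>0$, positive integers $D_m$ and numbers $\varepsilon_m\ge0$ such that every $S\in\mathcal P_m$ satisfies*
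$$\operatorname{diam}S\le D_m,\qquad |S|\ge cD_m^d,\qquad \left|\frac{\#(Y\cap S)}{|S|}-\alpha\right|\le\varepsilon_m .$$
*If $\sum_m D_{m+1}\varepsilon_m<\infty$, then $Y$ is uniformly spread.*

For cubes, a summability criterion of this kind is due to Laczkovich [L]. Theorem B assumes nothing about the boundaries or the connectedness of the cells. As a result, our proof of (II) applies to any compact tiles with nonempty interior and null boundary.

For (I) and (III) we keep Solomon's idea of testing on supertiles and shorten the linear algebra. We replace his three-dimensional staircase example by a two-letter example that works in every dimension.

**Sources of ideas.** Comparing densities on successive scales is familiar from Ajtai, Komlós and Tusnády [AKT] and from the flows of Marks and Unger [MU]. Cutting a translation into short steps and averaging over translations is the device of Coulhon and Saloff-Coste [CS]. The use of Hall's theorem for this problem goes back to [L]. Our example uses the standard mechanism for logarithmic discrepancy of substitution words; see [Ad].

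**Results quoted.** We use the Perron–Frobenius theorem, invariance of domain (to identify the boundary of a tile), and the following form of the marriage theorem.

**Hall's theorem** (Rado [R]). *A locally finite bipartite graph has a perfect matching if every finite set $F$ of vertices on either side has at least $\#F$ neighbours.*

## 3. Proof of Theorem B

The diameter and volume bounds imply that a bounded set meets only finitely many cells of each $\mathcal P_m$. In particular, $Y$ is locally finite.

Let $f_m$ be the function equal to $\#(Y\cap S)/|S|$ on each $S\in\mathcal P_m$. Then $|f_m-\alpha|\le\varepsilon_m\to0$, and $f_{m+1}$ is the average of $f_m$ on each cell of $\mathcal P_{m+1}$.

Let $E$ be any bounded measurable set, and put $E^+=\{x:\operatorname{dist}(x,E)\le1\}$.

**Step 1. Pairs separated by $E$.** Let $D$ be a positive integer and let $\|h\|\le D$. Suppose $x\in E$ and $x+h\notin E$. Among the points $x+ih/D$, $i=1,\dots,D$, the first one outside $E$ lies in $E^+\setminus E$. Hence $\{x\in E:x+h\notin E\}$ is covered by $D$ translates of $E^+\setminus E$. Integrating over $\|h\|\le D$ gives
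$$\iint_{\substack{x\in E,\ x'\notin E\\ \|x-x'\|\le D}}dx\,dx'\ \le\ (2D)^d\,D\,|E^+\setminus E|. \tag{1}$$

**Step 2. Two consecutive levels.** For $S\in\mathcal P_{m+1}$ we have
$$\begin{aligned}
\int_{S\cap E}(f_m-f_{m+1})
&=\frac1{|S|}\int_{S\cap E}\int_{S}\big(f_m(x)-f_m(x')\big)\,dx'\,dx\\
&=\frac1{|S|}\int_{S\cap E}\int_{S\setminus E}\big(f_m(x)-f_m(x')\big)\,dx'\,dx,
\end{aligned}$$
because the integral over $(S\cap E)\times(S\cap E)$ vanishes by antisymmetry.

The integrand has absolute value at most $2\varepsilon_m$, and $|S|\ge cD_{m+1}^d$. As $S$ varies, the sets $(S\cap E)\times(S\setminus E)$ are disjoint subsets of the domain in (1) with $D=D_{m+1}$. Summing over $S$, we obtain
$$\Big|\int_E(f_m-f_{m+1})\Big|\le\frac{2^{d+1}}c\,D_{m+1}\varepsilon_m\,|E^+\setminus E|. \tag{2}$$

**Step 3. Summing the tail.** Choose $M$, independently of $E$, so that
$$\varepsilon_M\le\frac\alpha2\qquad\text{and}\qquad\frac{2^{d+1}}c\sum_{m\ge M}D_{m+1}\varepsilon_m\le\frac\alpha2 .$$
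Since $f_m\to\alpha$ uniformly, summing (2) over $m\ge M$ gives
$$\Big|\int_Ef_M-\alpha|E|\Big|\le\frac\alpha2\,|E^+\setminus E|.$$
Both densities $\alpha$ and $f_M$ are at least $\alpha/2$, so the mass that either one gives to $E^+\setminus E$ covers this error. Thus
$$\int_Ef_M\le\alpha|E^+|\qquad\text{and}\qquad\alpha|E|\le\int_{E^+}f_M. \tag{3}$$

**Step 4. Matching.** Let $L=\alpha^{-1/d}\mathbb Z^d$. For $z\in L$ let $Q_z=z+[0,\alpha^{-1/d})^d$, a cube of volume $1/\alpha$. For $y\in Y$ let $S_y$ be the cell of $\mathcal P_M$ containing $y$. Join $y$ to $z$ when $\operatorname{dist}(S_y,Q_z)\le1$. Every edge has length at most $D_M+1+\sqrt d\,\alpha^{-1/d}$, so the graph is locally finite.

For a finite set $F\subset Y$, apply (3) to $E=\bigcup_{y\in F}S_y$:
$$\#F\le\int_Ef_M\le\alpha|E^+|\le\#\{z\in L:Q_z\text{ meets }E^+\}.$$
For a finite set $F\subset L$, apply (3) to $E=\bigcup_{z\in F}Q_z$:
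$$\#F=\alpha|E|\le\int_{E^+}f_M\le\#\{y\in Y:S_y\text{ meets }E^+\}.$$
In both cases, every vertex counted on the right is a neighbour of $F$. Hall's theorem gives a perfect matching, which is the required bijection. ∎

## 4. Standard facts about supertiles

We use the same letter for a finite patch and for the union of its tiles. We write $N(P)$ for the number of tiles in a patch $P$.

**Boundaries.** By invariance of domain, $\partial T_j$ is a Lipschitz image of the $(d-1)$-sphere. For $s\ge1$ it can therefore be covered by $O(s^{d-1})$ balls of radius $1/s$. So tile boundaries are null, and the boundary of an $m$-supertile can be covered by $O(\xi^{m(d-1)})$ unit balls.

Moving each point of $Y$ within its tile does not affect Theorem A. We may thus assume that each point lies in only one tile, so that $\#(Y\cap P)=N(P)$ for every patch $P$ of $\tau$.

**Counting.** Let $u$ be the row vector $(|T_1|,\dots,|T_n|)$, and let $e_1,\dots,e_n$ be the standard basis. An $m$-supertile $S$ of type $j$ satisfies
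$$N(S)=\mathbf 1A^me_j,\qquad |S|=uA^me_j=\xi^{md}|T_j|. \tag{4}$$
In particular $uA=\xi^du$. By Perron–Frobenius, $\lambda_1=\xi^d$, and $W_{\lambda_1}$ is spanned by a positive vector $v$. Hence $\theta=\xi^{d-1}$.

For $w\in W_\lambda$ we have $0=u(A-\lambda I)^nw=(\lambda_1-\lambda)^n\,uw$. Therefore
$$u\text{ vanishes on }W_\lambda\text{ whenever }\lambda\ne\lambda_1. \tag{5}$$

**Hierarchy.** *There are partitions $\tau_0,\tau_1,\dots$ of the set of tiles of $\tau$, each refining the next, such that every block of $\tau_m$ is an $m$-supertile.*

We recall the usual compactness proof. For $r\in\mathbb N$, choose a supertile $\Sigma_r$ containing all tiles of $\tau$ that meet the ball $B(0,r)$. The level of $\Sigma_r$ tends to infinity with $r$.

Fix a tile $T\in\tau$ and a level $m$. For large $r$, the $m$-supertile of $\Sigma_r$ containing $T$ lies in $B(0,r)$, so it is a patch of $\tau$. Its diameter is bounded independently of $r$, so there are only finitely many possibilities for this patch. Along a diagonal subsequence, it is eventually constant for every pair $(T,m)$. Any two of the limiting patches occur in the subdivision of a single $\Sigma_r$, so they form nested partitions, as claimed.

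Since $A^p>0$, a block of $\tau_{m+p}$ contains $m$-supertiles of every type. Thus supertiles of every level and type occur in $\tau$.

## 5. Proof of Theorem A

### Part (II)

Choose $\rho\in(0,\theta)$, with $\rho>|\lambda_t|$ if $t$ exists. Put $\alpha=\mathbf 1v/uv>0$.

The functional $\mathbf 1-\alpha u$ vanishes on $W_{\lambda_1}$ by the choice of $\alpha$. By (5) and the definition of $t$, it also vanishes on every other $W_\lambda$ with $|\lambda|\ge\rho$. On the remaining spaces $W_\lambda$ we have $A^m=O(\rho^m)$. All these spaces are $A$-invariant and together they span $\mathbb C^n$. So by (4), every $m$-supertile $S$, of any type $j$, satisfies
$$N(S)-\alpha|S|=(\mathbf 1-\alpha u)A^me_j=O(\rho^m).$$

Enumerate the tiles of $\tau$, and assign each point of $\mathbb R^d$ to the first tile containing it. This changes each tile by a null set and turns the $\tau_m$ into nested partitions $\mathcal P_m$ of $\mathbb R^d$. They satisfy the three bounds in Theorem B, for some $c>0$, with
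$$D_m=\big\lceil\xi^m\max_j\operatorname{diam}T_j\big\rceil,\qquad\varepsilon_m=O(\rho^m\xi^{-md}).$$
Since $D_{m+1}\varepsilon_m=O((\rho/\theta)^m)$ is summable, $Y$ is uniformly spread. ∎

### Part (I) and the first assertion of (III)

Suppose there is a bijection $Y\to\beta^{-1/d}\mathbb Z^d$ that moves points a bounded distance. It assigns to each $y\in Y$ a half-open lattice cube $Q_y$ of volume $1/\beta$. These cubes partition $\mathbb R^d$, and $Q_y\subset B(y,R)$ for some fixed $R$.

Let $P$ be a patch of $\tau$ whose boundary is covered by $k$ unit balls. Put $U=\bigcup_{y\in Y\cap P}Q_y$, so that $\beta|U|=N(P)$. If a point $x\in Q_y$ lies in $U\triangle P$, then exactly one of $x,y$ lies in $P$, so $x$ is within $R$ of $\partial P$. Hence $U\triangle P$ is covered by $k$ balls of radius $R+1$. It follows that
$$\big|N(P)-\beta|P|\big|\le Ck, \tag{6}$$
with $C$ independent of $P$.

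Applying (6) to supertiles of every type gives $(\mathbf 1-\beta u)A^me_j=O(\theta^m)$ for all $j$. By linearity the same bound holds with any $w\in\mathbb C^n$ in place of $e_j$.

Now let $\lambda=\lambda_t$, where $|\lambda|\ge\theta$, and let $w\in W_\lambda$. By (5), $\mathbf 1A^mw=O(\theta^m)$. By the binomial theorem,
$$q(m):=\lambda^{-m}\,\mathbf 1A^mw=\sum_{i=0}^{n-1}\binom mi\lambda^{-i}\,\mathbf 1(A-\lambda I)^iw$$
is a polynomial in $m$, and we have shown that $q(m)=O((\theta/|\lambda|)^m)$.

If $|\lambda|>\theta$, then $q$ tends to zero, so $q\equiv0$. Thus $\mathbf 1w=q(0)=0$ for every $w\in W_\lambda$, contradicting the definition of $t$. This proves (I).

If $|\lambda|=\theta$, then $q$ is bounded on $\mathbb N$, hence constant. Thus
$$\mathbf 1(A-\lambda I)w=\lambda\big(q(1)-q(0)\big)=0\qquad\text{for every }w\in W_\lambda.$$
All but one of the vectors in a Jordan chain have the form $(A-\lambda I)w$ with $w\in W_\lambda$. So at most one lies outside $\mathbf 1^\perp$, contradicting the hypothesis of (III). ∎

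### The examples in (III)

Fix any $d\ge1$. Take the tiles $a=[0,1]^d$ and $b=[0,2]\times[0,1]^{d-1}$, with $\xi=4$. Cut each inflated tile into $4^{d-1}$ rows of unit cross-section, parallel to the first axis. Fill every row with translates of $a$ and $b$ according to
$$\sigma(a)=aab,\qquad\sigma(b)=aabbb.$$
The matrix is
$$A=4^{d-1}\begin{pmatrix}2&2\\1&3\end{pmatrix}.$$
Its eigenvalues $4^d$ and $4^{d-1}=\theta$ are simple. The second has eigenvector $(2,-1)^{\mathsf T}\notin\mathbf 1^\perp$, so $\lambda_t=\theta$.

Substitution tilings exist. Indeed, $ba$ occurs in $\sigma^2(a)$, so we may fill every row of $\mathbb R^d$ with the two-sided word $\lim_m\sigma^m(b).\sigma^m(a)$.

For a word $\omega$ with $i$ letters $a$ and $j$ letters $b$, put $\ell(\omega)=i+2j$ and $\Delta(\omega)=i-j$. Then $\omega$ has $\frac23\ell(\omega)+\frac13\Delta(\omega)$ letters, and $\Delta(\sigma(\omega))=\Delta(\omega)$.

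Suppose that some substitution tiling gives a uniformly spread set, so that (6) holds. The tiling contains an $m$-supertile of type $a$, which is a cube made of $\theta^m$ rows, each reading $\sigma^m(a)$. Given a prefix $\omega$ of $\sigma^m(a)$, take that prefix in every row. The resulting patch is a box with sides at most $4^m$, so its boundary is covered by $O(\theta^m)$ unit balls. Dividing (6) by $\theta^m$ gives
$$\Big|\tfrac13\Delta(\omega)+\big(\tfrac23-\beta\big)\ell(\omega)\Big|\le C',$$
with $C'$ independent of $m$ and $\omega$. The choice $\omega=\sigma^m(a)$ has $\Delta=1$ and $\ell=4^m$, which forces $\beta=\frac23$. So $\Delta$ is bounded on all these prefixes.

However, let $\omega_0$ be the empty word and put $\omega_{m+1}=\sigma(\omega_m)a$. Then $\sigma(\omega_ma)=\omega_{m+1}ab$, so by induction $\omega_ma$ is a prefix of $\sigma^m(a)$. Since $\Delta(\omega_m)=m$, we have a contradiction. This completes the proof of Theorem A. ∎

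**Remark on eigenspaces.** In [S14], $W_\lambda$ is called an eigenspace, but Example 5.2 there treats it as the generalized eigenspace, as does [SS]. Our proofs of (I) and (III) apply to any eigenvalue $\lambda\ne\lambda_1$, so they cover both readings. For (II), the generalized reading is necessary.

To see this, take intervals of lengths $1,2,3,4$ in $\mathbb R$, with $\xi=14$ and the following modification of the matrix in that example:
$$A=2\begin{pmatrix}2&3&1&3\\1&2&5&5\\1&1&2&1\\0&1&1&3\end{pmatrix}.$$
Its eigenvalues are $14,2,2,0$. The ordinary eigenspaces for $2$ and $0$ are spanned by $(1,-1,-1,1)^{\mathsf T}\in\mathbf 1^\perp$ and $(-5,5,1,-2)^{\mathsf T}\notin\mathbf 1^\perp$, respectively. The ordinary reading would therefore give $\lambda_t=0<1=\theta$. But $(-2,1,0,0)^{\mathsf T}\in W_2\setminus\mathbf 1^\perp$, so by (I) the set $Y$ is not uniformly spread.
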